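\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{mathrsfs,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Leb}{\mathsf{L}}
\newcommand{\Har}{\mathsf{H}}
\newcommand{\Sq}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bm}{\boldsymbol{m}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Hardy spaces for multiparameter dilations]{Characterisations of Hardy spaces for Zygmund and other multiparameter dilations by singular integrals}
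\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Singular integrals and square functions may be adapted to any expanding group of diagonal dilations of $\R^n$, the best known example without a product structure being Zygmund's.
We show that the resulting Hardy spaces are always characterised by finitely many dilation-invariant singular integrals, and that one family serves for all $p>0$.
This gives a Fefferman--Stein decomposition of the dual of $\Har^1$, and identifies the integrable functions that remain integrable under all smooth singular integrals of Ricci--Stein type.
For Zygmund's dilations we prove that first order Riesz transformations and one Hilbert transformation suffice, as a case of a necessary and sufficient rank condition.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

By the work of E.~M.~Stein and G.~Weiss \cite{SW} and of C.~Fefferman and Stein \cite{FS2}, an integrable function lies in $\Har^1(\R^n)$ exactly when its Riesz transforms are integrable.
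Dually, every function in $\mathsf{BMO}$ is a sum of a bounded function and Riesz transforms of bounded functions.
L.~Carleson \cite{Ca} found other systems of singular integrals with this property, and R.~R.~Coifman and B.~Dahlberg \cite{CD} found such systems for nonisotropic dilations.
S.~Janson \cite{Ja} showed that a rank condition on the symbols is necessary, and A.~Uchiyama \cite{U1} proved that it is sufficient.
M.~Christ and D.~Geller \cite{CG} then treated homogeneous groups.

Similar results hold for the product Hardy spaces of R.~F.~Gundy and Stein \cite{GS} and of S.-Y.~A.~Chang and R.~Fefferman \cite{CF}.
More recently they have been obtained for flag Hardy spaces on Euclidean spaces \cite{HLLW} and on Heisenberg groups \cite{CCLLO}, for products of stratified groups \cite{CFLY}, and for products of spheres \cite{CFHW}.

Most multiparameter groups of dilations are of neither product nor flag type.
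The simplest example is Zygmund's group
\begin{equation}\label{eq:zyg}
(x_1,x_2,x_3)\mapsto(s_1x_1,\,s_2x_2,\,s_1s_2x_3),\qquad s_1,s_2>0 .
\end{equation}
F.~Ricci and Stein \cite{RS} developed the $\Leb^p$ theory of singular integrals for general groups of diagonal dilations, and R.~Fefferman and J.~Pipher \cite{FP} proved weighted estimates for multipliers and square functions adapted to \eqref{eq:zyg}.
Hardy spaces for \eqref{eq:zyg} have been defined by square functions, their duals have been described by Carleson measures, and singular integrals have been shown to act on them; see \cite{HL, HLLTW}.

To our knowledge, it has remained undecided whether these spaces are characterised by singular integrals.
In the product and flag cases, the square function is a composition of commuting one-parameter square functions, and one-parameter theorems may be applied in succession.
For \eqref{eq:zyg}, by contrast, the annuli in the $(\xi_2,\xi_3)$ plane have an eccentricity that depends on $\xi_1$, and for a general group there is no natural order in which to treat the variables at all.

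We solve this problem for all groups of dilations
\begin{equation}\label{eq:dil}
\delta_tx:=(2^{\lambda_1\cdot t}x_1,\dots,2^{\lambda_n\cdot t}x_n),\qquad t\in\R^k,
\end{equation}
where the vectors $\lambda_1,\dots,\lambda_n$ span $\R^k$ and lie in an open half-space.
Such a group determines finitely many invariant open subsets $U$ of $\R^n$, which we call \emph{frequency domains}, and each of these carries a square function and a scale of Hardy spaces $\Har^p_U$.
In the one-parameter and product cases there is only one frequency domain.
An \emph{invariant symbol} is a smooth function $m$ on $U$ such that $m\circ\delta_t=m$ for all $t$.
Operators $T_1,\dots,T_N$ are said to \emph{characterise} $\Har^1_U$ if an integrable function $f$ is in $\Har^1_U$ exactly when all $T_\nu f$ are integrable, and $\norm{f}_{\Har^1_U}\eqsim\sum_\nu\norm{T_\nu f}_{\Leb^1}$.
The remaining terms are defined in Sections 2 and 3.

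\begin{theorem}\label{thm:main}
For every group \eqref{eq:dil} and every frequency domain $U$, there are invariant symbols $m_1,\dots,m_N$ such that, whenever $0<p<\infty$,
\begin{equation}\label{eq:main}
\norm{f}_{\Har^p_U}\eqsim\sum_{\nu=1}^N\norm{m_\nu(D)f}_{\Leb^p}
\qquad\forall f\in\Leb^2(\R^n).
\end{equation}
The operators $m_\nu(D)$ characterise $\Har^1_U$.
If $d$ is large enough, so do the iterated Riesz transformations $\mathcal{R}^\alpha$ associated to the group, where $|\alpha|\le d$.
\end{theorem}

By duality, we deduce a Fefferman--Stein decomposition.

\begin{corollary}\label{cor:BMO}
Suppose that $T_1,\dots,T_N$ is either of the systems in Theorem \ref{thm:main}.
Then the bounded linear functionals on $\Har^1_U$ are exactly the maps
\[
f\mapsto\sum_{\nu=1}^N\int_{\R^n}g_\nu(x)\,T_\nu f(x)\,\mathrm{d}x,
\qquad g_\nu\in\Leb^\infty(\R^n),
\]
and the norm of a functional is equivalent to the infimum of $\sum_\nu\norm{g_\nu}_{\Leb^\infty}$ over its representations.
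\end{corollary}

The next result determines the endpoint space for the singular integrals of Ricci and Stein that are built from smooth kernels.

\begin{theorem}\label{thm:RS}
For $f\in\Leb^1(\R^n)$, the following are equivalent:
\begin{enumerate}
\item[(a)] $Tf\in\Leb^1(\R^n)$ for every Ricci--Stein operator $T$;
\item[(b)] $f\in\Har^1_U$ for every frequency domain $U$.
\end{enumerate}
Further, it suffices to test \textup{(a)} on a fixed finite set of dilation-invariant operators.
\end{theorem}

Zygmund's group has two frequency domains, which differ by the interchange of the first two variables.
Write $\Har^1_{\mathrm{Zyg}}$ for the Hardy space associated to
\[
U_{\mathrm{Zyg}}:=\{(\xi_1,\xi')\in\R\times\R^2:\xi_1\ne0,\ \xi'\ne0\};
\]
this is the space of \cite{HL, HLLTW}.
Let $\mathcal{H}$ be the Hilbert transformation in the first variable.

\begin{theorem}\label{thm:zyg}
Let $\bm=(m_1,\dots,m_N)$ be a vector of invariant symbols on $U_{\mathrm{Zyg}}$.
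The operators $m_\nu(D)$ and $\mathcal{H}m_\nu(D)$, where $1\le\nu\le N$, characterise $\Har^1_{\mathrm{Zyg}}$ if and only if $\bm(\xi_1,\xi')$ and $\bm(\xi_1,-\xi')$ are linearly independent in $\mathbb{C}^N$ for all $(\xi_1,\xi')\in U_{\mathrm{Zyg}}$.
In particular, if $\mathcal{L}:=\partial_1^2\partial_2^2-\partial_3^2$, then the operators
\[
\mathcal{I},\qquad\partial_1\partial_2\mathcal{L}^{-1/2},\qquad\partial_3\mathcal{L}^{-1/2}
\]
and their compositions with $\mathcal{H}$ characterise $\Har^1_{\mathrm{Zyg}}$.
\end{theorem}

The idea behind Theorem \ref{thm:main} is that $U$ may be covered by finitely many invariant regions, in each of which $k$ of the frequency variables have fixed signs and determine the scale.
In such a region, the square function is equivalent to a product square function in these $k$ variables alone.
The use of symbols with one-sided support goes back to \cite{Ca, CD}, and we estimate the product square function by the randomisation argument of \cite{CCLLO, CFLY}.
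For Theorem \ref{thm:zyg}, we freeze the variable $\xi_1$ and use a vector-valued form of Uchiyama's theorem in which each component has its own eccentricity.

Section 2 describes the geometry of the dilations and recalls some maximal inequalities, and Section 3 introduces the Hardy spaces.
Theorems \ref{thm:main} and \ref{thm:RS} and Corollary \ref{cor:BMO} are proved in Section 4, and Theorem \ref{thm:zyg} in Section 5.

The notation $A\lesssim B$ means that $A\le CB$, and $A\eqsim B$ means that $A\lesssim B\lesssim A$.
The constants may depend on the group, the exponents and the fixed auxiliary functions.
We write $m(D)$ for the Fourier multiplier operator with symbol $m$, where $D=-i\nabla$, and the \emph{spectrum} of $f$ is the support of $\hat f$.

\section{Preliminaries}

\subsection{Dilations and frequency domains}

Fix a group \eqref{eq:dil} and a vector $t^0\in\R^k$ such that $\lambda_i\cdot t^0>0$ for all $i$.
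For a function $a$ of the frequency variable $\xi$, set $a_t:=a\circ\delta_t$.

A subset $S$ of $\{1,\dots,n\}$ is a \emph{basis} if $(\lambda_i)_{i\in S}$ is a basis of $\R^k$.
In this case, we write $\xi^S:=\prod_{i\in S}\xi_i$ and $U_S:=\{\xi\in\R^n:\xi^S\ne0\}$.
A vector $\theta\in\R^k$ is \emph{regular} if it is a nonnegative linear combination of the $\lambda_i$, but not of fewer than $k$ of them.

\begin{definition}
Given a regular vector $\theta$, let $\mathscr{B}$ be the set of bases $S$ such that $\theta$ is a nonnegative linear combination of $(\lambda_i)_{i\in S}$.
The \emph{frequency domain} associated to $\theta$ is $U:=\bigcup_{S\in\mathscr{B}}U_S$.
\end{definition}

By regularity, the coefficients in these combinations are strictly positive.
By Carath\'eodory's theorem, every subset $J$ of $\{1,\dots,n\}$ such that $\theta$ lies in the cone generated by $(\lambda_i)_{i\in J}$ contains a member of $\mathscr{B}$.
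In particular, $U$ contains the complement of the coordinate hyperplanes.
Every basis belongs to $\mathscr{B}$ for some $\theta$, because an open cone is not covered by finitely many hyperplanes.

For Zygmund's group, $\lambda_1=(1,0)$, $\lambda_2=(0,1)$ and $\lambda_3=(1,1)$.
The choice $\theta=(2,1)$ gives $\mathscr{B}=\{\{1,2\},\{1,3\}\}$ and $U=U_{\mathrm{Zyg}}$.

From now on $\theta$ is fixed, unless we say otherwise.

\subsection{Polar coordinates and Riesz transformations}

The role of the unit sphere is played by
\[
\Sigma:=\Bigl\{\xi\in\R^n:\sum_{i=1}^n\xi_i^2\lambda_i=\theta\Bigr\}.
\]
This is a level set of a moment map, and part (a) of the following lemma is a simple case of an argument of Kempf and Ness \cite{KN}.

\begin{lemma}\label{lem:polar}
\textup{(a)} The set $\Sigma$ is a compact subset of $U$.
There is a smooth map $\tau:U\to\R^k$ such that $\delta_t\xi\in\Sigma$ if and only if $t=\tau(\xi)$.

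\textup{(b)} There exists $c>0$ such that
\[
\sum_{i\in S}(\lambda_i\cdot u)_-+\sum_{i\in S'}(\lambda_i\cdot u)_+\ge c|u|
\qquad\forall u\in\R^k\quad\forall S,S'\in\mathscr{B}.
\]
\end{lemma}

\begin{proof}
Taking inner products with $t^0$ shows that $\Sigma$ is bounded, and $\Sigma\subset U$ by Carath\'eodory's theorem.
Take $S\in\mathscr{B}$ and $\xi\in U_S$, and write $\theta=\sum_{i\in S}c_i\lambda_i$, where all $c_i>0$.
The function
\[
t\mapsto\frac{|\delta_t\xi|^2}{\log4}-\theta\cdot t
\]
has positive definite Hessian.
It tends to infinity with $|t|$, since it is at least
\[
\sum_{i\in S}\Bigl(\frac{4^{\lambda_i\cdot t}\xi_i^2}{\log4}-c_i\lambda_i\cdot t\Bigr).
\]
Hence it has exactly one critical point $\tau(\xi)$, which is smooth in $\xi$ by the implicit function theorem.
Its gradient vanishes exactly when $\delta_t\xi\in\Sigma$, and (a) follows.

If the left hand side in (b) vanishes, then $\theta\cdot u\ge0$ and $\theta\cdot u\le0$.
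Thus the nonnegative numbers $c_i\lambda_i\cdot u$, where $i\in S$, have sum $0$, and so $u=0$.
Now (b) follows by homogeneity and compactness.
\end{proof}

Set $r(\xi):=\delta_{\tau(\xi)}\xi$.
Then $\xi\mapsto(r(\xi),\tau(\xi))$ is a homeomorphism of $U$ onto $\Sigma\times\R^k$, and $\tau(\delta_t\xi)=\tau(\xi)-t$.
Consequently, if $a,b\in C_c^\infty(U)$, then
\begin{equation}\label{eq:overlap}
a_tb_s=0\qquad\text{when $|t-s|>R$},
\end{equation}
where $R$ depends only on the supports of $a$ and $b$.
The invariant symbols are the functions $h\circ r$, where $h\in C^\infty(\R^n)$.

The \emph{Riesz transformations} are the operators $\mathcal{R}_j:=-i\,r_j(D)$, where $1\le j\le n$, and we write $\mathcal{R}^\alpha:=\mathcal{R}_1^{\alpha_1}\cdots\mathcal{R}_n^{\alpha_n}$.
For isotropic dilations, or products of these, they are multiples of the usual Riesz transformations of the factors.

\subsection{Ricci--Stein operators}\label{ssec:RS}

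By a \emph{Ricci--Stein operator} we mean a Fourier multiplier operator with symbol
\begin{equation}\label{eq:RS}
\sum_{t\in\Z^k}a^t(\delta_t\xi),
\end{equation}
where the functions $a^t$ form a bounded subset of the Schwartz space and vanish at every $\xi$ for which $\{\lambda_i:\xi_i\ne0\}$ does not span $\R^k$.
For Zygmund's group, this says that the integral of each of the corresponding kernels over every pair of variables is zero.
The convergence of \eqref{eq:RS} will follow from Proposition \ref{prop:RS}.

We may write
\begin{equation}\label{eq:divide}
a^t(\xi)=\sum_S\xi^Sa^{S,t}(\xi),
\end{equation}
where $S$ runs over all bases and the $a^{S,t}$ are bounded in the Schwartz space.
Indeed, take $\chi\in C_c^\infty(\R)$ such that $\chi(0)=1$, and define $E_ia(\xi):=\chi(\xi_i)\,(a|_{\xi_i=0})$.
Then
\[
a^t=\sum_{J\subseteq\{1,\dots,n\}}\ \prod_{i\in J}(\mathcal{I}-E_i)\prod_{i\notin J}E_i\,a^t .
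\]
The term indexed by $J$ vanishes unless $J$ contains a basis $S$.
If it does, then the term vanishes when $\xi^S=0$, and division by $\xi^S$ is continuous on the space of Schwartz functions with this property.

\subsection{Maximal functions}

Let $\M$ be the strong maximal operator, defined by averages over rectangles with sides parallel to the axes, and let $\M_qg:=(\M|g|^q)^{1/q}$.
These operators commute with all diagonal dilations.
We write
\[
\norm{(g_j)}_{\Leb^p(\ell^2)}:=\Bigl\Vert\Bigl(\sum_j|g_j|^2\Bigr)^{1/2}\Bigr\Vert_{\Leb^p}.
\]
The inequality of Fefferman and Stein \cite{FS1}, applied in each variable in turn, shows that
\begin{equation}\label{eq:FS}
\norm{(\M_qg_j)}_{\Leb^p(\ell^2)}\lesssim\norm{(g_j)}_{\Leb^p(\ell^2)}
\qquad\text{when $0<q<\min\{p,2\}$ and $p<\infty$}.
\end{equation}
The next lemma is a version of the inequalities of Plancherel--P\'olya and Peetre \cite{Pe}.

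\begin{lemma}\label{lem:peetre}
Fix $q\in(0,1]$, $R>0$ and an integer $M>1/q$.
Let $B$ be an affine bijection of $\R^n$ with diagonal linear part, and let $g$ be a bounded function with spectrum in $B^{-1}([-R,R]^n)$.
Suppose that $a\in C_c^\infty(\R^n)$, that $L_1,\dots,L_n\ge1$, and that
\[
\int_{\R^n}\Bigl|\prod_i(L_i^{-1}\partial_i)^{\alpha_i}a(\xi)\Bigr|\,\mathrm{d}\xi
\le\frac{A}{L_1\cdots L_n}
\qquad\forall\alpha\in\{0,\dots,M\}^n .
\]
Then
\[
|(a\circ B)(D)g|\lesssim A\,(L_1\cdots L_n)^{1/q-1}\M_qg ,
\]
where the constant depends only on $n$, $q$, $R$ and $M$.
\end{lemma}

\begin{proof}
After a modulation, a dilation and a translation, we may suppose that $B$ is the identity and prove the inequality at the origin.
The kernel $h$ of $a(D)$ satisfies
\[
|h(x)|\lesssim A\prod_iL_i^{-1}(1+|x_i|/L_i)^{-M}.
\]
Fix a Schwartz function $\omega$ with compact spectrum such that $\omega(0)=1$.
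For each $x$, the spectrum of $G:=g\,\omega(\cdot-x)$ lies in a fixed cube, so
\[
\norm{G}_{\Leb^\infty}\lesssim\norm{G}_{\Leb^1}\le\norm{G}_{\Leb^\infty}^{1-q}\norm{G}_{\Leb^q}^q .
\]
It follows that, for every $K>0$ and every unit cube $Q_z$ with centre $z\in\Z^n$,
\[
\sup_{Q_z}|g|^q\lesssim_K\int_{\R^n}|g(y)|^q(1+|y-z|)^{-K}\,\mathrm{d}y .
\]
We take $K>nMq+n$.
Since $1+|y_i|/L_i\le(1+|z_i|/L_i)(1+|y-z|)$,
\begin{align*}
|h*g(0)|^q
&\le\sum_{z\in\Z^n}\sup_{-Q_z}|h|^q\,\sup_{Q_z}|g|^q\\
&\lesssim A^q\int_{\R^n}|g(y)|^q\prod_iL_i^{-q}(1+|y_i|/L_i)^{-Mq}\,\mathrm{d}y .
\end{align*}
As $Mq>1$, this is at most a multiple of $A^q(L_1\cdots L_n)^{1-q}\M(|g|^q)(0)$.
\end{proof}

\section{The Hardy spaces}

\subsection{Square functions}

Let $\mathsf{F}$ be the space of tempered distributions whose Fourier transforms lie in $\Leb^2+\Leb^\infty$.
It contains $\Leb^1$ and $\Leb^2$, and $m(D)$ acts on it whenever $m\in\Leb^\infty$.
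If $f\in\mathsf{F}$ and $a\in C_c^\infty(\R^n)$, then $a(D)f\in\Leb^2\cap\Leb^\infty$.

Fix $\varphi\in C_c^\infty(U)$ such that $\sum_{t\in\Z^k}|\varphi_t|^2>0$ on $U$.
For instance, we may compose $\tau$ with a function in $C_c^\infty(\R^k)$ that is positive on $[0,1]^k$.
By \eqref{eq:overlap}, the sum is locally finite on $U$.
Hence $\tilde\varphi:=\bar\varphi/\sum_t|\varphi_t|^2$ is in $C_c^\infty(U)$, and $\sum_t\varphi_t\tilde\varphi_t=1$ on $U$.

\begin{definition}
For $f\in\mathsf{F}$, set
\[
\Sq f:=\Bigl(\sum_{t\in\Z^k}|\varphi_t(D)f|^2\Bigr)^{1/2}
\qquad\text{and}\qquad
\norm{f}_{\Har^p_U}:=\norm{\Sq f}_{\Leb^p}.
\]
The space $\Har^1_U$ consists of all $f\in\Leb^1(\R^n)$ such that $\Sq f\in\Leb^1(\R^n)$.
\end{definition}

When $U=U_{\mathrm{Zyg}}$, we may take $\varphi(\xi)=\varphi_1(\xi_1)\varphi_2(\xi')$, where $\varphi_1$ and $\varphi_2$ are supported in annuli, and this gives the usual Zygmund square function.

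\begin{lemma}\label{lem:compare}
Suppose that $0<p<\infty$, that $\Lambda$ and $\Lambda'$ are lattices in $\R^k$, that $K$ is a compact subset of $U$, and that $b,\tilde b\in C_c^\infty(U)$.
Then there is an integer $l$ such that
\[
\norm{((a^t)_t(D)f)_{t\in\Lambda}}_{\Leb^p(\ell^2)}
\lesssim\sup_{t\in\Lambda}\Vert a^t\Vert_{C^l}\,\norm{(b_s(D)f)_{s\in\Lambda'}}_{\Leb^p(\ell^2)}
\]
for all smooth functions $a^t$ supported in $K$ and all $f\in\mathsf{F}$ such that $\hat f=\sum_{s\in\Lambda'}b_s\tilde b_s\hat f$ almost everywhere.
\end{lemma}

\begin{proof}
By \eqref{eq:overlap},
\[
(a^t)_t(D)f=\sum_{s\in\Lambda',\,|s-t|\le R}\bigl((a^t)_{t-s}\,\tilde b\bigr)_s(D)\,b_s(D)f .
\]
Take $q<\min\{p,1\}$.
Lemma \ref{lem:peetre}, with $B=\delta_s$ and all $L_i=1$, bounds each summand by a multiple of $\Vert a^t\Vert_{C^l}\M_q(b_s(D)f)$.
Each $t$ is paired with boundedly many $s$, and each $s$ with boundedly many $t$, so the lemma follows from \eqref{eq:FS}.
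\end{proof}

In particular, different choices of $\varphi$ give equivalent quasinorms.
Moreover, if $m$ is an invariant symbol, then $m\varphi_t=(m\varphi)_t$, and so
\begin{equation}\label{eq:mult}
\norm{m(D)f}_{\Har^p_U}\lesssim\norm{m\varphi}_{C^l}\norm{f}_{\Har^p_U}
\qquad\forall f\in\mathsf{F}.
\end{equation}

\subsection{Kernels with first order cancellation}

The functions in \eqref{eq:divide} are not compactly supported in $U$.
When $p=1$, their first order vanishing is enough.

\begin{proposition}\label{prop:RS}
Suppose that $S\in\mathscr{B}$ and that the functions $a^t$, where $t\in\Z^k$, are bounded in the Schwartz space.
Then the series $m:=\sum_t(\xi^Sa^t)_t$ converges absolutely on $U$ to a bounded function, and $\norm{m(D)f}_{\Har^1_U}\lesssim\norm{f}_{\Har^1_U}$ for all $f\in\mathsf{F}$.
\end{proposition}

\begin{proof}
Take $\beta\in C_c^\infty(U)$ equal to $1$ on $\supp\varphi$.
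For $s\in\Z^k$,
\[
\beta_s\,m=\sum_{u\in\Z^k}(h^{s,u})_s,
\qquad\text{where}\qquad
h^{s,u}(\xi):=\beta(\xi)\,(\delta_u\xi)^S\,a^{s+u}(\delta_u\xi).
\]
Fix $u$, and write $\mu_i:=2^{\lambda_i\cdot u}$ and $L_i:=\max\{1,\mu_i\}$.
Consider the factors $\mu_i\xi_i$ of $(\delta_u\xi)^S$.
When $\mu_i\ge1$, we absorb the factor into the Schwartz function, and when $\mu_i<1$, we absorb $\xi_i$ into $\beta$.
As $\mu_i\le L_i$ and $1\le L_i$, we find that
\[
\Bigl|\prod_i(L_i^{-1}\partial_i)^{\alpha_i}h^{s,u}(\xi)\Bigr|
\lesssim_\alpha(1+|\delta_u\xi|)^{-k-2n}\prod_{i\in S}\min\{1,\mu_i\}.
\]
By compactness, there exists $c'>0$ such that, for each $\xi\in\supp\beta$, some $S'\in\mathscr{B}$ satisfies $|\xi_i|\ge c'$ for all $i\in S'$.
Then $\prod_{i\in S'}L_i\lesssim(1+|\delta_u\xi|)^k$, and so, by Lemma \ref{lem:polar}(b),
\[
\Bigl|\prod_i(L_i^{-1}\partial_i)^{\alpha_i}h^{s,u}(\xi)\Bigr|
\lesssim_\alpha2^{-c|u|}\prod_i(1+\mu_i|\xi_i|)^{-2}.
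\]
The case $\alpha=0$ gives the convergence and boundedness of $m$.

The integral of the right hand side over $\supp\beta$ is at most a multiple of $2^{-c|u|}/(L_1\cdots L_n)$, and $L_1\cdots L_n\le2^{C|u|}$.
Hence Lemma \ref{lem:peetre} shows that
\[
|\varphi_s(D)m(D)f|
\lesssim\sum_{u\in\Z^k}2^{-c|u|+C(1/q-1)|u|}\,\M_q(\varphi_s(D)f).
\]
We choose $q<1$ so close to $1$ that the series converges, and apply \eqref{eq:FS}.
\end{proof}

\section{The singular integral characterisation}

\subsection{Functions with one-sided spectrum}

For $S\in\mathscr{B}$ and $\varepsilon\in\{\pm1\}^S$, define
\[
O_{S,\varepsilon}:=\{\xi\in\R^n:\varepsilon_i\xi_i>0\text{ for all }i\in S\}.
\]
These open sets cover $U$.
We call an invariant symbol \emph{one-sided} if it has the form $h\circ r$, where $h\in C_c^\infty(O_{S,\varepsilon})$ for some $S$ and $\varepsilon$.

We need one classical fact in one variable.
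Suppose that $0<p<\infty$, that $u\in\Leb^2(\R)$ has spectrum in $[0,\infty)$ or in $(-\infty,0]$, and that $|\xi^l\mu^{(l)}(\xi)|\le C_l$ for all $\xi\ne0$ and $l\ge0$.
Then
\begin{equation}\label{eq:1d}
\norm{\mu(D)u}_{\Leb^p(\R)}\lesssim\norm{u}_{\Leb^p(\R)},
\end{equation}
where the constant depends only on $p$ and the $C_l$.
Indeed, for such functions, the $\Leb^p$ quasinorm is equivalent to that of the real Hardy space $\Har^p(\R)$, on which $\mu(D)$ is bounded; see \cite{FS2} or \cite[Chapter III]{St}.

\begin{proposition}\label{prop:onesided}
If $m$ is a one-sided invariant symbol and $0<p<\infty$, then
\[
\norm{m(D)f}_{\Leb^p}\eqsim\norm{m(D)f}_{\Har^p_U}
\qquad\forall f\in\Leb^2(\R^n).
\]
\end{proposition}

\begin{proof}
Write $m=h\circ r$, where $h\in C_c^\infty(O_{S,\varepsilon})$, and set $g:=m(D)f$.
Take $\eta\in C_c^\infty(\R)$, supported where $1/2\le|\xi|\le2$, such that $\sum_{j\in\Z}\eta(2^j\xi)=1$ when $\xi\ne0$.
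Take also $\tilde\eta\in C_c^\infty(\R)$, supported where $1/4\le|\xi|\le4$ and equal to $1$ on $\supp\eta$.
For $j\in\Z^S$, define $\Delta_j:=\prod_{i\in S}\eta(2^{j_i}D_i)$, and define $\tilde\Delta_j$ in the same way from $\tilde\eta$.

We first show that
\begin{equation}\label{eq:product}
\norm{g}_{\Leb^p}\eqsim\norm{(\Delta_jg)_{j\in\Z^S}}_{\Leb^p(\ell^2)},
\end{equation}
by randomising in one variable at a time, as in \cite{CCLLO, CFLY}.
Let $J$ be a coset of $(4\Z)^S$ in $\Z^S$.
Take independent random signs $\sigma^i_l$, where $i\in S$ and $l\in\Z$, and put $\sigma_j:=\prod_{i\in S}\sigma^i_{j_i}$.
Each of the operators
\[
T_\sigma:=\sum_{j\in J}\sigma_j\Delta_j
\qquad\text{and}\qquad
\tilde T_\sigma:=\sum_{j\in J}\sigma_j\tilde\Delta_j
\]
is a product of $k$ one-variable multiplier operators to which \eqref{eq:1d} applies, uniformly in the signs.
Further, $\tilde T_\sigma T_\sigma=\sum_{j\in J}\Delta_j$.
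The spectrum of $g$ lies in the closure of $O_{S,\varepsilon}$, and multipliers preserve this property.
Hence, by \eqref{eq:1d} and Fubini's theorem,
\[
\Bigl\Vert\sum_{j\in J}\Delta_jg\Bigr\Vert_{\Leb^p}
\lesssim\norm{T_\sigma g}_{\Leb^p}\lesssim\norm{g}_{\Leb^p}.
\]
By Khinchin's inequality for products of independent signs \cite[Appendix C]{Gr}, the mean value of $\norm{T_\sigma g}_{\Leb^p}^p$ is equivalent to $\norm{(\Delta_jg)_{j\in J}}_{\Leb^p(\ell^2)}^p$.
Summing over the $4^k$ cosets gives \eqref{eq:product}.

The operators $\Delta_j$ do not act on the variables outside $S$, but the symbol $m$ localises these variables.
To see this, take $h'\in C_c^\infty(O_{S,\varepsilon})$ equal to $1$ on $\supp h$, and define
\[
b(\xi):=h'(r(\xi))\prod_{i\in S}\eta(\xi_i)
\qquad\text{and}\qquad
\tilde b(\xi):=h'(r(\xi))\prod_{i\in S}\tilde\eta(\xi_i).
\]
On the supports of these functions, both $|\xi_i|$ and $|r_i(\xi)|=2^{\lambda_i\cdot\tau(\xi)}|\xi_i|$ are bounded above and away from $0$ when $i\in S$.
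Since $S$ is a basis, $\tau$ is bounded there, and so $b,\tilde b\in C_c^\infty(U)$.

Let $\Lambda$ be the lattice of all $t\in\R^k$ such that $\lambda_i\cdot t\in\Z$ for all $i\in S$.
If $t\in\Lambda$ and $j_i=\lambda_i\cdot t$, then $\Delta_jg=b_t(D)g$.
Moreover, $\hat g=\sum_{t\in\Lambda}b_t\tilde b_t\hat g$ almost everywhere.
Two applications of Lemma \ref{lem:compare} now show that
\[
\norm{(\Delta_jg)_{j\in\Z^S}}_{\Leb^p(\ell^2)}
=\norm{(b_t(D)g)_{t\in\Lambda}}_{\Leb^p(\ell^2)}
\eqsim\norm{\Sq g}_{\Leb^p}.
\]
Together with \eqref{eq:product}, this proves the proposition.
\end{proof}

\subsection{Part 1 of the proof of Theorem \ref{thm:main}}

Since $\Sigma$ is compact, there are finitely many functions $h_\nu$, each in some $C_c^\infty(O_{S,\varepsilon})$, whose sum is $1$ on $\Sigma$.
Put $m_\nu:=h_\nu\circ r$.
These symbols do not depend on $p$, and $f=\sum_\nu m_\nu(D)f$ for all $f\in\Leb^2(\R^n)$.
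By \eqref{eq:mult} and Proposition \ref{prop:onesided},
\[
\norm{f}_{\Har^p_U}\eqsim\sum_\nu\norm{m_\nu(D)f}_{\Har^p_U}\eqsim\sum_\nu\norm{m_\nu(D)f}_{\Leb^p},
\]
which is \eqref{eq:main}.
It follows that
\begin{equation}\label{eq:embed}
\norm{f}_{\Leb^p}\lesssim\norm{f}_{\Har^p_U}\qquad\forall f\in\Leb^2(\R^n).
\end{equation}

\begin{remark}
The equivalence \eqref{eq:main} holds for every finite family of one-sided symbols $m_\nu$ without a common zero in $U$.
Indeed, we may apply \eqref{eq:mult} to the symbols $\bar m_\nu/\sum_{\nu'}|m_{\nu'}|^2$.
\end{remark}

\subsection{Part 2 of the proof of Theorem \ref{thm:main}}

We now take $p=1$ and remove the assumption that $f\in\Leb^2(\R^n)$.
Let $\mathsf{D}$ be the space of integrable functions whose spectrum is compact and disjoint from the coordinate hyperplanes.
If $f\in\mathsf{D}$, then only finitely many $\varphi_t(D)f$ are nonzero, so $\mathsf{D}\subset\Leb^2\cap\Har^1_U$.

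\begin{lemma}\label{lem:limit}
\textup{(a)} If $f\in\mathsf{F}$ and $\Sq f\in\Leb^1$, then $f\in\Leb^1$ and $\norm{f}_{\Leb^1}\lesssim\norm{f}_{\Har^1_U}$.

\textup{(b)} Suppose that $T_1,\dots,T_N$ have invariant symbols and that $\norm{f}_{\Har^1_U}\lesssim\sum_\nu\norm{T_\nu f}_{\Leb^1}$ for all $f\in\mathsf{D}$.
Then $T_1,\dots,T_N$ characterise $\Har^1_U$.
\end{lemma}

\begin{proof}
For a finite subset $F$ of $\Z^k$, set $f_F:=\sum_{t\in F}\tilde\varphi_t(D)\varphi_t(D)f$.
Then $f_F\in\Leb^2$, and by \eqref{eq:overlap} and Lemma \ref{lem:peetre},
\[
|\varphi_s(D)f_F|\lesssim\sum_{t\in F,\,|t-s|\le R}\M_{1/2}(\varphi_t(D)f).
\]
From \eqref{eq:embed} and \eqref{eq:FS},
\[
\norm{f_F}_{\Leb^1}\lesssim\norm{f_F}_{\Har^1_U}\lesssim\norm{(\varphi_t(D)f)_{t\in F}}_{\Leb^1(\ell^2)}.
\]
By dominated convergence, $f_F$ converges in $\Leb^1$ as $F$ increases to $\Z^k$.
The Fourier transform of the limit equals $\hat f$ almost everywhere, and (a) follows.

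By (a) and \eqref{eq:mult}, each $T_\nu$ is bounded from $\Har^1_U$ to $\Leb^1$.
Conversely, suppose that $f$ and all $T_\nu f$ are integrable.
Take $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$, and let $\Pi_l$ be the operator with symbol $\prod_i(\chi(\xi_i/l)-\chi(l\xi_i))$.
The $\Pi_l$ are uniformly bounded on $\Leb^1$, map $\Leb^1$ into $\mathsf{D}$, and commute with the $T_\nu$.
Thus
\[
\norm{\Sq(\Pi_lf)}_{\Leb^1}\lesssim\sum_\nu\norm{T_\nu f}_{\Leb^1}.
\]
As $l\to\infty$, the symbols of $\Pi_l$ tend to $1$ boundedly almost everywhere, so $\varphi_t(D)\Pi_lf$ tends to $\varphi_t(D)f$ uniformly for each $t$.
Fatou's lemma completes the proof of (b).
\end{proof}

By \eqref{eq:main} and Lemma \ref{lem:limit}(b), the operators $m_\nu(D)$ characterise $\Har^1_U$.

It remains to treat the Riesz transformations.
Given $\epsilon>0$, we approximate $h_\nu$ and its derivatives of order at most $l$, uniformly on $\Sigma$, by a polynomial $P_\nu$ and its derivatives; here $l$ is as in \eqref{eq:mult}.
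By \eqref{eq:mult} and \eqref{eq:embed}, we may do this so well that
\[
\norm{(m_\nu-P_\nu\circ r)(D)f}_{\Leb^1}\le\epsilon\norm{f}_{\Har^1_U}\qquad\forall f\in\mathsf{D}.
\]
Then, by \eqref{eq:main},
\[
\norm{f}_{\Har^1_U}\le C\sum_\nu\norm{(P_\nu\circ r)(D)f}_{\Leb^1}+CN\epsilon\norm{f}_{\Har^1_U}
\qquad\forall f\in\mathsf{D}.
\]
The last term is finite, and may be absorbed if $\epsilon$ is small.
Each $(P_\nu\circ r)(D)$ is a linear combination of the $\mathcal{R}^\alpha$ with $|\alpha|\le\deg P_\nu$.
Lemma \ref{lem:limit}(b) therefore shows that the $\mathcal{R}^\alpha$ with $|\alpha|\le d$ characterise $\Har^1_U$ when $d\ge\max_\nu\deg P_\nu$.
This proves Theorem \ref{thm:main}.
\qed

\subsection{Proofs of Corollary \ref{cor:BMO} and Theorem \ref{thm:RS}}

The map $f\mapsto(T_\nu f)_\nu$ is an isomorphism of $\Har^1_U$ onto a subspace of $\Leb^1(\R^n)^N$, so Corollary \ref{cor:BMO} follows from the Hahn--Banach theorem.

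Suppose that (b) of Theorem \ref{thm:RS} holds.
By \eqref{eq:divide}, a Ricci--Stein operator is a sum, over all bases $S$, of operators $T_S$ with symbols $\sum_t(\xi^Sa^{S,t})_t$.
For each $S$, choose a regular $\theta$ such that $S\in\mathscr{B}$.
Then $T_Sf\in\Leb^1$ by Proposition \ref{prop:RS} and Lemma \ref{lem:limit}(a), and (a) holds.

Conversely, every invariant symbol $m$ on a frequency domain $U$ is of the form \eqref{eq:RS}, because $m=\sum_t(m\varphi\tilde\varphi)_t$ and $m\varphi\tilde\varphi\in C_c^\infty(U)$.
There are finitely many frequency domains, and Theorem \ref{thm:main} gives finitely many invariant symbols for each.
If the corresponding operators all send $f$ into $\Leb^1$, then (b) holds.
\qed

\section{Zygmund's dilations}

In this section we prove Theorem \ref{thm:zyg}.
Now $U=U_{\mathrm{Zyg}}$, and
\[
\bm(\xi)=\bmu_\pm(\xi_2,\xi_3/|\xi_1|)\qquad\text{when $\pm\xi_1>0$},
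\]
where $\bmu_\pm:=\bm(\pm1,\cdot)$ is smooth and homogeneous of degree $0$ on $\R^2\setminus\{0\}$.
The condition in the theorem says that both $\bmu_+$ and $\bmu_-$ satisfy the \emph{rank condition}: their values at $\eta$ and $-\eta$ are linearly independent for all $\eta\ne0$.

The last assertion of the theorem is a special case of the first.
Indeed, the symbols of $\partial_1\partial_2\mathcal{L}^{-1/2}$ and $\partial_3\mathcal{L}^{-1/2}$ are invariant, are odd in $\xi'$, and have no common zero in $U$.

\subsection{A vector-valued form of Uchiyama's theorem}

Fix a radial function $\omega\in C_c^\infty(\R^2\setminus\{0\})$ such that $\sum_{l\in\Z}\omega(2^l\eta)=1$ when $\eta\ne0$.
For a positive diagonal $2\times2$ matrix $A$ and $g\in\Leb^2(\R^2)$, set
\[
\Sq_Ag:=\Bigl(\sum_{l\in\Z}|\omega(2^lAD)g|^2\Bigr)^{1/2}
\qquad\text{and}\qquad
\mathcal{N}_Ag:=\sup_{s>0}|\phi(sAD)g| ,
\]
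where $\phi$ is a Schwartz function such that $\phi(0)=1$.
We use two known results about the case where $A$ is the identity matrix $I$.

First, if $w$ is a Muckenhoupt $A_3$ weight on $\R^2$, then
\begin{equation}\label{eq:weighted}
\int_{\R^2}(\Sq_Ig)^2\,w\eqsim\int_{\R^2}(\mathcal{N}_Ig)^2\,w
\qquad\forall g\in\Leb^2(\R^2),
\end{equation}
and the constants depend on $w$ only through its $A_3$ constant.
This is the Littlewood--Paley characterisation of weighted Hardy spaces; see \cite{Bu, ST}.

Second, suppose that $\bmu$ is smooth, homogeneous of degree $0$, and satisfies the rank condition.
Uchiyama \cite{U2} proved that, for a suitable $\phi$ and some $q\in(0,1)$,
\begin{equation}\label{eq:uchiyama}
\mathcal{N}_Ig\lesssim\M_q\M_q(\bmu(D)g)\qquad\forall g\in\Leb^2(\R^2).
\end{equation}
His maximal functions are taken over cubes, and so are smaller than ours.
For the identity and the Riesz transformations, \eqref{eq:uchiyama} is a consequence of the subharmonicity theorem of \cite{SW}.

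\begin{lemma}\label{lem:vector}
For all finite sequences of functions $g_j\in\Leb^2(\R^2)$ and of positive diagonal matrices $A_j$,
\begin{equation}\label{eq:vec-a}
\norm{(g_j)}_{\Leb^1(\ell^2)}\lesssim\norm{(\Sq_{A_j}g_j)}_{\Leb^1(\ell^2)} .
\end{equation}
If $\bmu$ satisfies the rank condition, then also
\begin{equation}\label{eq:vec-b}
\norm{(\Sq_{A_j}g_j)}_{\Leb^1(\ell^2)}\lesssim\norm{(\bmu(A_jD)g_j)}_{\Leb^1(\ell^2)} .
\end{equation}
The constants do not depend on the $A_j$ or on the length of the sequence.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:SN}
\norm{(\Sq_{A_j}g_j)}_{\Leb^1(\ell^2)}\eqsim\norm{(\mathcal{N}_{A_j}g_j)}_{\Leb^1(\ell^2)} .
\end{equation}
We prove this by Rubio de Francia's method of extrapolation, as in \cite{CMP}.
Let $F$ and $G$ be the pointwise $\ell^2$ norms of the two sequences, in either order.
To show that $\norm{F}_{\Leb^1}\lesssim\norm{G}_{\Leb^1}$, we may assume that $0<\norm{G}_{\Leb^1}<\infty$.
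Define
\[
V:=\sum_{l\ge0}(2\norm{\M}_{\Leb^2\to\Leb^2})^{-l}\M^l(G^{1/2}).
\]
Then $V>0$, $G\le V^2$, $\int V^2\le4\int G$, and $\M V\lesssim V$.
The last inequality implies that, for all rectangles $Q$ with sides parallel to the axes,
\[
\Bigl(\frac1{|Q|}\int_QV^{-2}\Bigr)\Bigl(\frac1{|Q|}\int_QV\Bigr)^2\lesssim1 .
\]
Thus $V^{-2}$ and all its diagonal dilates are $A_3$ weights, with a common bound.
We apply \eqref{eq:weighted} to each $g_j$ after a change of variables and sum, to get $\int F^2V^{-2}\lesssim\int G^2V^{-2}$.
Hence
\[
\int F\le\Bigl(\int F^2V^{-2}\Bigr)^{1/2}\Bigl(\int V^2\Bigr)^{1/2}\lesssim\int G ,
\]
and \eqref{eq:SN} holds.

Now \eqref{eq:vec-a} follows, since $|g_j|\le\mathcal{N}_{A_j}g_j$ almost everywhere.
As $\M_q$ commutes with diagonal dilations, \eqref{eq:uchiyama} implies that $\mathcal{N}_{A_j}g_j\lesssim\M_q\M_q(\bmu(A_jD)g_j)$.
Two applications of \eqref{eq:FS} then give \eqref{eq:vec-b}.
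\end{proof}

\subsection{Sufficiency of the rank condition}

By Lemma \ref{lem:limit}(b), it is enough to consider $f\in\mathsf{D}$.
The functions $\frac12(f\pm i\mathcal{H}f)$ also lie in $\mathsf{D}$, and may be treated separately in the same way.
So we suppose that $\xi_1>0$ on the spectrum of $f$, write $\bmu$ for $\bmu_+$, and prove that
\begin{equation}\label{eq:goal}
\norm{f}_{\Har^1_U}\lesssim\norm{\bm(D)f}_{\Leb^1}.
\end{equation}

Let $\epsilon\in(0,1/4)$ be a small number, to be chosen later.
Take $\zeta\in C_c^\infty((-1,1))$ whose integer translates sum to $1$, and for $j,l\in\Z$, set
\begin{gather*}
s_j:=2^{\epsilon j},\qquad A_j:=\operatorname{diag}(1,1/s_j),\\
f_j:=\zeta(\epsilon^{-1}\log_2D_1-j)f,\qquad f_{j,l}:=\omega(2^lA_jD')f_j ;
\end{gather*}
here $D'=(D_2,D_3)$.
Only finitely many $f_{j,l}$ are nonzero, so
\[
X:=\norm{(f_{j,l})_{j,l}}_{\Leb^1(\ell^2)}<\infty .
\]
Define $b(\xi):=\zeta(\epsilon^{-1}\log_2\xi_1)\,\omega(\xi')$ when $\xi_1>0$, and $b(\xi):=0$ otherwise.
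Then $b\in C_c^\infty(U)$ and $f_{j,l}=b_t(D)f$, where $t=(-\epsilon j,l)$.
Lemma \ref{lem:compare}, with $\Lambda'=\epsilon\Z\times\Z$ and $\tilde b=1$ on $\supp b$, shows that
\begin{equation}\label{eq:HX}
\norm{f}_{\Har^1_U}\lesssim_\epsilon X .
\end{equation}

We apply \eqref{eq:vec-b} to the functions $f_j(x_1,\cdot)$ and integrate in $x_1$.
This gives
\begin{equation}\label{eq:X}
X\le C\norm{(\bm(D)f_j)}_{\Leb^1(\ell^2)}+C\norm{(\boldsymbol{e}_j)}_{\Leb^1(\ell^2)},
\end{equation}
where $C$ is independent of $\epsilon$ and $\boldsymbol{e}_j:=\bmu(A_jD')f_j-\bm(D)f_j$ is the error made by freezing $\xi_1$ at $s_j$.

To estimate the errors, we use the coordinates
\[
(u,\eta)=B_{j,l}\,\xi:=\bigl(\epsilon^{-1}(\xi_1/s_j-1),\,2^lA_j\xi'\bigr).
\]
The map $B_{j,l}$ is affine, has diagonal linear part, and sends the spectrum of $f_{j,l}$ into $[-1,1]\times\supp\omega$.
Fix $\beta\in C_c^\infty((-2,2)\times(\R^2\setminus\{0\}))$ equal to $1$ on this set.
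Then
\[
\omega(2^lA_jD')\boldsymbol{e}_j=(\boldsymbol{a}\circ B_{j,l})(D)f_{j,l},
\]
where
\[
\boldsymbol{a}(u,\eta):=\beta(u,\eta)\Bigl(\bmu(\eta_1,\eta_2)-\bmu\Bigl(\eta_1,\frac{\eta_2}{1+\epsilon u}\Bigr)\Bigr).
\]
The function $\boldsymbol{a}$ and each of its derivatives are $O(\epsilon)$.
By Lemma \ref{lem:peetre},
\[
|\omega(2^lA_jD')\boldsymbol{e}_j|\lesssim\epsilon\,\M_{1/2}f_{j,l}.
\]
Now \eqref{eq:vec-a}, integrated in $x_1$, and \eqref{eq:FS} show that $\norm{(\boldsymbol{e}_j)}_{\Leb^1(\ell^2)}\le C'\epsilon X$, where $C'$ is independent of $\epsilon$.
We fix $\epsilon$ so that $CC'\epsilon\le1/2$, and deduce from \eqref{eq:X} that
\[
X\le2C\norm{(\bm(D)f_j)}_{\Leb^1(\ell^2)} .
\]

Finally, \eqref{eq:1d} applies in the first variable to the multipliers $\sum_j\pm\zeta(\epsilon^{-1}\log_2|\xi_1|-j)$, uniformly in the signs.
Since $\xi_1>0$ on the spectrum of $\bm(D)f$, Khinchin's inequality yields
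\[
\norm{(\bm(D)f_j)}_{\Leb^1(\ell^2)}\lesssim_\epsilon\norm{\bm(D)f}_{\Leb^1}.
\]
The last two inequalities and \eqref{eq:HX} prove \eqref{eq:goal}.

\subsection{Necessity of the rank condition}

We adapt Janson's condition \cite{Ja} by restricting the symbols to a line.
Suppose that the operators characterise $\Har^1_U$.
By \eqref{eq:mult} and Lemma \ref{lem:limit}(a), every invariant symbol $m$ satisfies
\begin{equation}\label{eq:nec}
\norm{m(D)f}_{\Leb^1}\lesssim\norm{\bm(D)f}_{\Leb^1}+\norm{\mathcal{H}\bm(D)f}_{\Leb^1}
\qquad\forall f\in\Har^1_U .
\end{equation}
Fix $\xi_1\ne0$ and an orthonormal basis $\eta,\eta^\perp$ of $\R^2$.
Take functions $u$ on $\R$ and $w$ on $\R^2$ such that $\hat u\in C_c^\infty(\R\setminus\{0\})$, $\hat w\in C_c^\infty(\R^2)$ and $\norm{w}_{\Leb^1}=1$, and set
\[
f_\epsilon(x_1,x'):=\epsilon^2\,\mathrm{e}^{i\xi_1x_1}\,u(x'\cdot\eta)\,w(\epsilon x_1,\epsilon x'\cdot\eta^\perp).
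\]
For small $\epsilon$, this is a Schwartz function with compact spectrum in $U$, and $\mathcal{H}f_\epsilon=\pm if_\epsilon$.
As functions of $(\rho,\alpha,\gamma)$, the products
\[
m(\xi_1+\epsilon\alpha,\,\rho\eta+\epsilon\gamma\eta^\perp)\,\hat u(\rho)\,\hat w(\alpha,\gamma)
\]
converge in $C_c^\infty(\R^3)$ as $\epsilon\to0$.
Therefore
\[
\norm{m(D)f_\epsilon}_{\Leb^1(\R^3)}\to\norm{m(\xi_1,\eta)P_+u+m(\xi_1,-\eta)P_-u}_{\Leb^1(\R)},
\]
where $P_\pm$ are the projections onto the positive and negative frequencies.
The points $(\xi_1,\pm\eta)$ lie in different orbits, so we may prescribe the values of $m$ at both.
Hence \eqref{eq:nec} implies that
\[
\norm{P_+u}_{\Leb^1}+\norm{P_-u}_{\Leb^1}\lesssim\norm{\bm(\xi_1,\eta)P_+u+\bm(\xi_1,-\eta)P_-u}_{\Leb^1}.
\]
In particular, neither of the vectors $\bm(\xi_1,\pm\eta)$ is zero.
Suppose that $\bm(\xi_1,-\eta)=c\,\bm(\xi_1,\eta)$ for some $c\ne0$.
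Taking $u=P_+v+c^{-1}P_-v$, we find that $\norm{P_+v}_{\Leb^1}\lesssim\norm{v}_{\Leb^1}$ whenever $\hat v\in C_c^\infty(\R\setminus\{0\})$.
This is false, since such $v$ are dense in the space of integrable functions with mean zero, on which the Hilbert transformation is unbounded.
So the two vectors are independent, and Theorem \ref{thm:zyg} is proved.
\qed

\section{Concluding remarks}

Different frequency domains give different Hardy spaces.
Indeed, the proof of Lemma \ref{lem:limit}(a) shows that the Fourier transforms of functions in $\Har^1_U$ vanish off $U$, while every function in $C_c^\infty(U)$ is such a Fourier transform.
In particular, by Theorem \ref{thm:RS}, some Ricci--Stein operators for Zygmund's group do not map $\Har^1_{\mathrm{Zyg}}$ into $\Leb^1$, and the endpoint space for the whole class is the intersection of $\Har^1_{\mathrm{Zyg}}$ with its image under the interchange of $x_1$ and $x_2$.

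We leave two finer questions open.
The approximation argument in Section 4 gives no useful bound on the order $d$ of the Riesz transformations in Theorem \ref{thm:main}, and it would be good to know whether $d=k$ always suffices, as it does for products.
Next, Theorem \ref{thm:zyg} treats only systems that are closed under composition with $\mathcal{H}$, up to sign.
We do not have a necessary and sufficient condition for arbitrary systems, or for general groups.

\end{document}
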